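\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{crl}[thm]{Corollary}
\newtheorem{clm}[thm]{Claim}
\numberwithin{equation}{section}
\newcommand\CC{{\mathbb C}}
\newcommand\PP{{\mathbb P}}
\newcommand\QQ{{\mathbb Q}}
\newcommand\RR{{\mathbb R}}
\newcommand\ZZ{{\mathbb Z}}
\newcommand\cO{{\mathcal O}}
\newcommand\om{\omega}

\begin{document}
\title{Projective $3$-folds diffeomorphic to a hypersurface}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Almost no hypersurface in $\PP^4$ is determined, even up to deformation, by its topology. We prove that for almost every degree, and for almost every prime degree, a smooth hypersurface is diffeomorphic to many projective $3$-folds with different Hodge numbers. It is also diffeomorphic to a projective $3$-fold with the same Chern classes and Hodge numbers which is not a hypersurface. In particular the numerical characterization of quintics and septics due to Ottem and Schreieder fails for almost all primes.
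\end{abstract}

\section{Introduction}

Hirzebruch and Kodaira~\cite{hk}, with a final step by Yau~\cite{yau}, showed that $\PP^n$ is the only K\"ahler manifold with its topology. Brieskorn~\cite{bri} did the same for quadrics of odd dimension. One may ask whether hypersurfaces of higher degree are recognized by their topology or, failing that, by their topology together with their Chern classes. For composite degrees the conclusion can hold only up to deformation, because Mori~\cite{mori} found smooth limits of hypersurfaces which are branched covers of hypersurfaces of smaller degree. He asked whether such limits are impossible when the degree is prime and the dimension is at least $3$.

Let $V_d\subset\PP^4$ be a smooth complex hypersurface of degree $d$. Ottem and Schreieder~\cite{os} answered Mori's question for $V_5$ and $V_7$ by a numerical characterization. For $d=5,7$ they proved that a smooth projective $3$-fold $X$, whose Picard group is generated by an ample line bundle $L$, is a hypersurface as soon as
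\begin{equation}\label{numerical}
 L^3=d,\qquad K_X\cong L^{d-5},\qquad h^0(L)\ge 5.
\end{equation}
We will show that the corresponding statement is false for almost all primes, even if $X$ is required to be diffeomorphic to $V_d$. We say that a property holds for {\it almost all $d$} if it holds on a set of positive integers of density $1$ which contains a set of primes of relative density $1$.

\begin{thm}\label{mainone}
For almost all $d$ there exist a smooth projective $3$-fold $X$, an ample generator $L$ of $\operatorname{Pic}(X)$ and a diffeomorphism $\psi\colon X\to V_d$ such that:
\begin{itemize}
\item[(1)] $\psi^*c_1(\cO_{V_d}(1))=c_1(L)$ and $\psi^*c_i(V_d)=c_i(X)$ for all $i$. Moreover $X$ and $V_d$ have the same Hodge numbers.
\item[(2)] $h^0(L)=6$, and $|L|$ has exactly one base point.
\end{itemize}
Thus $(X,L)$ satisfies~(\ref{numerical}), and $X$ is not isomorphic to a hypersurface.
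\end{thm}

\begin{thm}\label{maintwo}
Fix a positive integer $k$. For almost all $d$ there exist smooth projective $3$-folds $X_1,\ldots,X_k$ diffeomorphic to $V_d$ such that the numbers $\chi(\cO_{V_d}),\chi(\cO_{X_1}),\ldots,\chi(\cO_{X_k})$ are pairwise distinct. In particular no two of $V_d,X_1,\ldots,X_k$ are deformation equivalent.
\end{thm}

Here is the plan of the proof. We start from a Pfaffian $3$-fold $T\subset\PP(1^6,Q)$ with one singular point, a cyclic quotient singularity of order $Q=q_1\cdots q_r$. Its degree is $d/Q$, and its Chern classes are very small compared with those of $V_d$. We then take $r$ successive cyclic covers of degrees $q_r,\ldots,q_1$, each branched along a divisor and at the singular point. The result is a smooth $3$-fold $X$ of degree $d$, and the singular point has become the base point of $|L|$. The degree of $X$ does not depend on the degrees of the branch divisors, so these are at our disposal. Asking that $X$ have the characteristic classes of $V_d$ amounts to a system of three equations in power sums. We solve it by the circle method. The required congruences come from a formal solution, with one negative parameter, which reproduces the numbers of $V_d$ identically. Wall's and Jupp's classification of $6$-manifolds then provides the diffeomorphism.

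The use of power sums to produce diffeomorphic varieties goes back to Libgober and Wood~\cite{lw}, who found diffeomorphic complete intersections of different multidegrees. Examples with different Hodge numbers are given in~\cite{wyw}, and Kotschick~\cite{kot} showed that Chern numbers of projective $3$-folds are not diffeomorphism invariants. Complete intersections are of no use for our problem. The first Pontryagin class of a complete intersection $3$-fold of multidegree $(d_1,\ldots,d_c)$ determines $\sum(d_i^2-1)$, and this is smaller than $\prod d_i^2-1$ if at least two of the $d_i$ exceed $1$. Towers of cyclic covers appear in~\cite{mori}. A base point lying over a quotient singularity is a feature of Horikawa's numerical quintic surfaces~\cite{hor}. For Pfaffians in weighted projective spaces see~\cite{cr,kan}.

We do not settle Mori's question, since we do not know whether the $3$-folds of Theorem~(\ref{mainone}) are limits of hypersurfaces. The theorem shows that, for almost all primes, a positive answer cannot follow from the diffeomorphism type, the Chern classes, the Hodge numbers and the inequality $h^0(L)\ge5$.

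\vskip 3mm\noindent
{\bf Notation:} We work over $\CC$. A {\it cone} is the spectrum $Y$ of a finitely generated positively graded $\CC$-algebra, and $Y^\circ$ is the complement of its vertex. We write $\mathbf e(t)=\exp(2\pi i t)$.

\section{Preliminaries}

\subsection{Invariants of $3$-folds with $b_2=1$}

Let $X$ be a smooth projective $3$-fold with an ample line bundle $L$, and let $h=c_1(L)$. We call $(X,L)$ {\it simple} if the circle bundle of $L$ is $2$-connected. In that case $X$ is simply connected and $H_2(X;\ZZ)\cong\ZZ$, with $h$ generating $H^2(X;\ZZ)$. It follows that the homology of $X$ has no torsion, that $h^{1,0}=h^{2,0}=0$, and that $L$ generates $\operatorname{Pic}(X)$.

Let $d=L^3$ and define rational numbers $s_k=s_k(X)$ by
\begin{equation*}
 k!\,\operatorname{ch}_k(T_X)=-s_kh^k,\qquad k=1,2,3.
\end{equation*}
Then $K_X\cong L^{s_1}$ and $p_1(X)=-s_2h^2$. Newton's identities and Riemann--Roch give
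\begin{equation}\label{euler}
 \chi_{\rm top}(X)=-\frac d6\,(s_1^3+3s_1s_2+2s_3),\qquad
 \chi(\cO_X)=-\frac d{48}\,s_1(s_1^2+s_2).
\end{equation}
The pair $(V_d,\cO(1))$ is simple, and $s_k(V_d)=d^k-5$.

\begin{lmm}\label{walljupp}
Let $(X,L)$ be simple with $L^3=d$. Suppose that $s_1\equiv d-5\pmod 2$, that $s_2=d^2-5$, and that $\chi_{\rm top}(X)=\chi_{\rm top}(V_d)$. Then there is a diffeomorphism $\psi\colon X\to V_d$ with $\psi^*c_1(\cO(1))=h$.
\end{lmm}

\begin{proof}
By Wall~\cite{wall} and Jupp~\cite{jupp}, a closed simply connected oriented smooth $6$-manifold with torsion-free homology is determined up to oriented diffeomorphism by $H^2$ with its cubic form, $w_2$, $p_1$ and $b_3$. Our hypotheses say that these agree for $X$ and $V_d$; note that $b_3=4-\chi_{\rm top}$. An oriented diffeomorphism matches the two generators of $H^2$ which have positive cube.
\end{proof}

\subsection{Two Lefschetz theorems}

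Hamm's local Lefschetz theorem~\cite{hamm} gives the following. Let $Y$ be a cone of pure dimension $n$ with $Y^\circ$ smooth, and let $f$ be a homogeneous function of positive degree. Then the pair $(Y^\circ,Y^\circ\cap\{f=0\})$ is $(n-2)$-connected. We will use the consequence
\begin{equation}\label{hamm}
 \text{if $n\ge5$, then $Y^\circ$ is $2$-connected if and only if $Y^\circ\cap\{f=0\}$ is.}
\end{equation}
Larsen's theorem~\cite{lar} says that the pair $(\PP^N,Z)$ is $(2n-N+1)$-connected for a smooth $Z\subset\PP^N$ of dimension $n$. In particular
\begin{equation}\label{larsen}
 \text{if $Y$ is the cone over a smooth $5$-fold in $\PP^8$, then $Y^\circ$ is $2$-connected.}
\end{equation}

\section{The construction}\label{construction}

Let $q_1,\ldots,q_r$ be distinct odd primes. We set $Q_0=1$, $Q_i=q_1\cdots q_i$ and $Q=Q_r$.

A sequence of positive integers $b=(b_1,\ldots,b_m)$ is {\it admissible} if $m\ge5$ is odd, all the $b_j$ have the same parity, and
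\begin{equation*}
 b_1\equiv b_2\equiv b_3\equiv1\pmod Q,\qquad b_j\equiv0\pmod Q\quad\text{for }j\ge4.
\end{equation*}
Let $\beta=\sum b_j$. We attach to $b$ the numbers
\begin{equation}\label{dienne}
\begin{gathered}
 D=\frac{\beta^3-\sum b_j^3}{24},\qquad N_1=\beta,\qquad
 N_2=\frac{\beta^5-\sum b_j^5}{80D},\\
 N_3=\frac{3N_1N_2-N_1^3}{2}+3D.
\end{gathered}
\end{equation}
A sequence $\om=(\om_1,\ldots,\om_r)$ of integers greater than $1$ is {\it admissible} if, with $\om_{r+1}:=Q$,
\begin{equation*}
 \om_i\equiv Q_{i-1}\pmod Q,\qquad q_i\om_i\ge\om_{i+1}\qquad(1\le i\le r).
\end{equation*}
Then $l_i:=(q_i\om_i-\om_{i+1})/Q$ is a non-negative integer. This section is devoted to the following result.

\begin{prp}\label{geometry}
Let $b$ and $\om$ be admissible. There exists a simple pair $(X,L)$ such that $h^0(L)=6$, the system $|L|$ has exactly one base point, $L^3=D$, and
\begin{equation}\label{essek}
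 s_k(X)=N_k+\sum_{i=1}^r(q_i^k-1)\,\om_i^k-6-Q^k,\qquad k=1,2,3.
\end{equation}
\end{prp}

\subsection{The Pfaffian}

We grade $\CC[x_1,\ldots,x_9,u]$ by $\deg x_j=1$ and $\deg u=Q$. Let $A=(a_{ij})$ be a skew $m\times m$ matrix whose entries $a_{ij}$, for $i<j$, are general homogeneous elements of degree $(b_i+b_j)/2$. For $6\le\nu\le9$ we set $x_j=0$ for $j>\nu$, and we let $T_\nu\subset\CC^{\nu+1}$ be the cone defined by the Pfaffians of order $m-1$ of $A$. These have degrees $(\beta-b_j)/2\ge2$. We need the three extra variables only in order to apply~(\ref{hamm}) and~(\ref{larsen}).

\begin{lmm}\label{pfaffian}
$T_\nu^\circ$ is smooth of pure dimension $\nu-2$, meets $\{u=0\}$ transversally, and contains the punctured $u$-axis.
\end{lmm}

\begin{proof}
In the space of skew $m\times m$ matrices the Pfaffians of order $m-1$ define a subvariety of codimension $3$. It is smooth away from the matrices of corank at least $5$, which have codimension $10$.

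At a point with $x\ne0$, evaluation maps the vector space of all choices of $A$ onto the space of skew matrices. So for general $A$ the set of points with $x\neq0$ where the corank is at least $5$ has dimension at most $\nu+1-10\le0$. This set is $\CC^*$-stable, hence empty. Generic smoothness now shows that $T_\nu$ is smooth of codimension $3$ where $x\ne0$. The same argument applies inside $\{u=0\}$ and gives transversality.

Consider a point with $x=0$ and $u\ne0$. If $i\le3$, the degree of $a_{ij}$ is congruent to $1$ or to $(Q+1)/2$ modulo $Q$, so $a_{ij}$ vanishes at the point. The block $(a_{ij})_{i,j\ge4}$ has even size and its entries have degree divisible by $Q$, so it is invertible there. Hence $T_\nu$ is defined near the point by the three entries of the Schur complement of this block. These agree to first order with $a_{12},a_{13},a_{23}$, whose degrees are congruent to $1$ modulo $Q$. Their differentials are therefore those of three general linear forms in $x$, which are independent.
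\end{proof}

Since the codimension is $3$, the theorem of Buchsbaum and Eisenbud~\cite{be} applies. The cone $T_\nu$ is Cohen--Macaulay, and its coordinate ring has a resolution over the polynomial ring $S$ of the form
\begin{equation}\label{resolution}
 0\to S(-\beta)\to\bigoplus_jS\Bigl(-\frac{\beta+b_j}2\Bigr)\to\bigoplus_jS\Bigl(-\frac{\beta-b_j}2\Bigr)\to S.
\end{equation}

\begin{lmm}\label{normal}
Let $h$ be the generator of $H^2(B\CC^*)$ defined by the grading, and let $\mathcal N$ be the normal bundle of $T_6^\circ$ in $\CC^7$. The projective variety $T=T_6^\circ/\CC^*$ has $\int_Th^3=D/Q$, and in $H^*_{\CC^*}(T_6^\circ;\QQ)=H^*(T;\QQ)$ we have
\begin{equation*}
 k!\,\operatorname{ch}_k(\mathcal N)=N_kh^k,\qquad k=1,2,3.
\end{equation*}
\end{lmm}

\begin{proof}
Substituting $u=x_0^Q$ in $T_\nu$ gives a subvariety $T'_\nu\subset\PP^\nu$ of codimension $3$. It is smooth by the transversality in Lemma~(\ref{pfaffian}). The $3$-fold $T':=T'_6$ is obtained from the $5$-fold $T'_8\subset\PP^8$ by taking two smooth hyperplane sections. By the theorems of Larsen and Lefschetz, $H^{2k}(T';\QQ)=\QQ h^k$. As $T=T'/\mu_Q$, the rational cohomology of $T$ injects into that of $T'$. So it suffices to prove that $\deg T'=D$, and to compute the Chern character of the normal bundle $\mathcal N'$ of $T'$ in $\PP^6$.

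Write $k!\operatorname{ch}_k(\mathcal N')=N'_kh^k$. The resolution~(\ref{resolution}) gives, on $\PP^6$,
\begin{align*}
 \operatorname{ch}(\cO_{T'})&=2e^{-\beta h/2}\Bigl(\sinh\frac{\beta h}2-\sum_j\sinh\frac{b_jh}2\Bigr)\\
 &=e^{-\beta h/2}\Bigl(\frac{\beta^3-\sum b_j^3}{24}\,h^3+\frac{\beta^5-\sum b_j^5}{1920}\,h^5\Bigr).
\end{align*}
By Grothendieck--Riemann--Roch this class is the push-forward of
\begin{equation*}
 \operatorname{td}(\mathcal N')^{-1}=e^{-N'_1h/2}\Bigl(1+\frac{N'_2}{24}\,h^2\Bigr).
\end{equation*}
Comparing the terms in $h^3$, $h^4$ and $h^5$ we get $\deg T'=D$, $N'_1=N_1$ and $N'_2=N_2$. The self-intersection formula gives $c_3(\mathcal N')=Dh^3$, and then $N_3'=N_3$ by Newton's identity.
\end{proof}

\subsection{The covers}

Choose general forms $g_i\in\CC[x_1,\ldots,x_7]$ of degree $q_i\om_i$, and let $z_i$ be a new variable of degree $\om_i$. We put $z_{r+1}=u$. For $\nu=6,7$ we define cones $Y_{\nu,i}$ by descending induction. Let $Y_{\nu,r+1}=T_\nu$, and let $Y_{\nu,i}\subset Y_{\nu,i+1}\times\CC$ be given by the homogeneous equation
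\begin{equation}\label{cover}
 z_i^{q_i}=z_{i+1}u^{l_i}+g_i(x).
\end{equation}
Each $Y_{\nu,i}$ is finite and flat over $T_\nu$, so it is Cohen--Macaulay of pure dimension $\nu-2$.

\begin{clm}\label{smoothcover}
Each $Y_{\nu,i}^\circ$ is smooth.
\end{clm}

\begin{proof}
Where $x\ne0$ the value $g_i(x)$ can be prescribed freely, so the assertion follows by induction from generic smoothness. At a point of $Y^\circ_{\nu,i}$ with $x=0$ we have $u\ne0$, since otherwise~(\ref{cover}) forces all coordinates to vanish. Then~(\ref{cover}) shows that $z_r,\ldots,z_i$ are non-zero. Hence $Y_{\nu,i}\to T_\nu$ is \'etale at that point.
\end{proof}

\noindent{\bf Proof of Proposition~(\ref{geometry}).}
Let $Y=Y_{6,1}$. The action of $\CC^*$ on $Y^\circ$ is free. This is clear where $x\ne0$. Where $x=0$ both $u$ and $z_1$ are non-zero, and their degrees are coprime. Therefore $X:=Y^\circ/\CC^*$ is a smooth projective $3$-fold, and $Y^\circ$ is the $\CC^*$-bundle associated with an ample line bundle $L$.

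Since $Y$ is Cohen--Macaulay, its coordinate ring is the section ring of $L$. No defining equation has degree $1$, so $x_1,\ldots,x_6$ is a basis of $H^0(L)$. There are $Q$ points of $Y$ with $x=0$ and $u=1$, and $\mu_Q$ permutes them freely. Thus $|L|$ has exactly one base point.

Next we prove that $Y^\circ$ is $2$-connected. By Lemma~(\ref{pfaffian}), $T_9\cap\{u=0\}$ is the cone over a smooth $5$-fold in $\PP^8$. By~(\ref{larsen}) and~(\ref{hamm}) the spaces $T_9^\circ$, $T_8^\circ$ and $T_7^\circ$ are $2$-connected. The cones $Y_{7,i}$ have dimension $5$, and
\begin{equation*}
 Y_{7,i}\cap\{z_i=0\}\cong Y_{7,i+1}\cap\{z_{i+1}u^{l_i}+g_i=0\}.
\end{equation*}
Two applications of~(\ref{hamm}) show that $Y_{7,i}^\circ$ is $2$-connected if $Y_{7,i+1}^\circ$ is. So $Y_{7,1}^\circ$ is $2$-connected, and so is $Y^\circ=Y_{7,1}^\circ\cap\{x_7=0\}$. This proves that $(X,L)$ is simple.

The map $X\to T$ has degree $Q$, hence $L^3=D$ by Lemma~(\ref{normal}). Finally, the Euler sequence and the normal sequence of $Y^\circ$ give the following equality in the Grothendieck group of $X$:
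\begin{equation*}
 T_X+\cO_X=6L+L^Q+\sum_iL^{\om_i}-\mathcal N-\sum_iL^{q_i\om_i}.
\end{equation*}
Formula~(\ref{essek}) follows from this and Lemma~(\ref{normal}).\qed

\section{The choice of the degrees}

\subsection{Sums of polynomials}

The next lemma is a routine application of the circle method. We include its proof because we need arbitrary coefficients together with a bound on the number of variables which does not depend on them.

\begin{lmm}\label{circle}
For every $n\ge1$ there exists $r_0(n)$ with the following property. Let $r\ge r_0(n)$, and let $\varphi_{ik}\in\ZZ[y]$ have degree exactly $k$, for $1\le i\le r$ and $1\le k\le n$. Put $F_k(y)=\sum_i\varphi_{ik}(y_i)$, and let $G_k$ be the part of $F_k$ of degree $k$. Suppose that the differential of $F=(F_1,\ldots,F_n)$ has rank $n$ at some $y^0\in\ZZ^r$, and that the differential of $G=(G_1,\ldots,G_n)$ has rank $n$ at some $\xi\in\RR_{>0}^r$. Let $\eta>0$.

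Then there exist an integer $M\ge1$ and a neighborhood $U$ of $G(\xi)$ such that the following holds for all sufficiently large $P$. If $\mu\in\ZZ^n$ satisfies
\begin{equation*}
 \mu\equiv F(y^0)\pmod M,\qquad (\mu_1/P,\ldots,\mu_n/P^n)\in U,
\end{equation*}
then $F(y)=\mu$ for some $y\in\ZZ^r$ with $|y_i/P-\xi_i|\le\eta$ for all $i$.
\end{lmm}

\begin{proof}
We may assume that $\eta<\xi_i$ for all $i$. Let $I_i=[\xi_i-\eta,\xi_i+\eta]$, and let $c_{ik}$ be the leading coefficient of $\varphi_{ik}$. Set $K=n(n+1)/2$ and $\Delta=1/(2n+4)$. Implied constants may depend on the $\varphi_{ik}$ and the $I_i$, but not on $P$ or $\mu$. Define
\begin{gather*}
 f_i(\alpha)=\sum_{y\in PI_i\cap\ZZ}\mathbf e\Bigl(\sum_k\alpha_k\varphi_{ik}(y)\Bigr),\qquad
 S_i(q,a)=\sum_{y\bmod q}\mathbf e\Bigl(\sum_k\frac{a_k}q\,\varphi_{ik}(y)\Bigr),\\
 v_i(\tau)=\int_{I_i}\mathbf e\Bigl(\sum_kc_{ik}\tau_kt^k\Bigr)dt.
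\end{gather*}
The number of solutions in the prescribed box is
\begin{equation*}
 \mathcal R=\int_{(\RR/\ZZ)^n}\prod_if_i(\alpha)\,\mathbf e(-\alpha\cdot\mu)\,d\alpha.
\end{equation*}
The major arcs are the sets $|\alpha_k-a_k/q|\le P^{\Delta-k}$ $(1\le k\le n)$, where $q\le P^\Delta$ and $\gcd(q,a_1,\ldots,a_n)=1$. They are disjoint for large $P$, and their total measure is $O(P^{(2n+1)\Delta-K})$.

The non-constant coefficients of $\sum_k\alpha_k\varphi_{ik}$ are obtained from $\alpha$ by a fixed triangular integer matrix with non-zero determinant. Hence the classical estimates for polynomial phases apply: Weyl's inequality in the form of~\cite[Prop.~4.3]{gt}, and~\cite[Thms.~7.1 and~7.3]{vau}. They give a $\theta>0$, depending only on $n$, such that
\begin{equation*}
 f_i(\alpha)=O(P^{1-\theta})\ \text{off the major arcs},\quad
 S_i(q,a)=O(q^{1-\theta}),\quad v_i(\tau)=O\bigl((1+|\tau|)^{-1/n}\bigr).
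\end{equation*}
We choose $r_0(n)$ so that $r_0\theta>K+n+2$ and $r_0>n^2$. The complement of the major arcs then contributes $o(P^{r-K})$.

On a major arc put $\tau_k=P^k(\alpha_k-a_k/q)$. Splitting the sum into residue classes modulo $q$ gives
\begin{equation*}
 f_i(\alpha)=Pq^{-1}S_i(q,a)v_i(\tau)+O(P^{2\Delta}).
\end{equation*}
The error terms contribute $O(P^{r-K-1+(2n+3)\Delta})=o(P^{r-K})$. Therefore, uniformly in $\mu$,
\begin{equation*}
 \mathcal R=P^{r-K}\bigl(\mathfrak S(\mu)\,J(\mu_1/P,\ldots,\mu_n/P^n)+o(1)\bigr),
\end{equation*}
where
\begin{equation*}
 \mathfrak S(\mu)=\sum_{q,a}q^{-r}\prod_iS_i(q,a)\,\mathbf e(-a\cdot\mu/q),\qquad
 J(w)=\int_{\RR^n}\prod_iv_i(\tau)\,\mathbf e(-\tau\cdot w)\,d\tau
\end{equation*}
converge absolutely. By Fourier inversion $J$ is continuous, and it is the density of the image under $G$ of Lebesgue measure on $\prod I_i$. Since $G$ is a submersion at $\xi$, the function $J$ has a positive lower bound on a neighborhood $U$ of $G(\xi)$.

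The series $\mathfrak S(\mu)$ is the product over all primes $\ell$ of the local densities
\begin{equation*}
 \sigma_\ell(\mu)=\lim_{j\to\infty}\ell^{j(n-r)}\,\#\{y\bmod\ell^j:\ F(y)\equiv\mu\bmod\ell^j\}.
\end{equation*}
The bound on $S_i$ gives $\sigma_\ell(\mu)=1+O(\ell^{-2})$ uniformly in $\mu$. So there is an $\ell_0$ such that $\prod_{\ell>\ell_0}\sigma_\ell(\mu)\ge1/2$ for all $\mu$. Fix a non-zero maximal minor of the differential of $F$ at $y^0$. Let $\delta_\ell$ be its $\ell$-adic valuation, and put $M=\prod_{\ell\le\ell_0}\ell^{2\delta_\ell+1}$. If $\mu\equiv F(y^0)\pmod M$, Hensel's lemma gives $\sigma_\ell(\mu)\ge\ell^{-(2\delta_\ell+1)(r-n)}$ for $\ell\le\ell_0$. Thus $\mathfrak S(\mu)$ has a positive lower bound for such $\mu$, and $\mathcal R>0$ for large $P$.
\end{proof}

The following special case is a form of Kamke's theorem~\cite{kam}.

\begin{crl}\label{kamke}
There exist positive integers $C$ and $m_0$, and numbers $\rho_2,\ldots,\rho_5\in(0,1)$, with the following property. Let $Z_1,\ldots,Z_5$ be multiples of $C$. Suppose that $Z_1$ is sufficiently large and that $Z_k/Z_1^k$ is sufficiently close to $\rho_k$ for $2\le k\le5$. Then there are $m_0$ non-negative integers $y_j$ with $\sum_jy_j^k=Z_k$ for $1\le k\le5$.
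\end{crl}

\begin{proof}
Apply Lemma~(\ref{circle}) with $n=5$, $\varphi_{ik}=y^k$, $y^0=(1,2,\ldots,r)$ and $P=Z_1$. For $\xi$ take distinct positive numbers with sum $1$, and take $\eta<\min\xi_i$. Put $\rho_k=\sum\xi_i^k$, $C=M$ and $m_0=Mr$. The lemma represents $Z-(M-1)F(y^0)$ by $r$ positive integers. To these we add $M-1$ copies of $y^0$.
\end{proof}

\subsection{The choice of $b$}

Substituting the triple $(d,d,2-d)$ for $b$ in~(\ref{dienne}) gives $D=d$ and $N_k=d^k+2$. Indeed
\begin{equation}\label{formal}
\begin{aligned}
 (d+2)^3-2d^3-(2-d)^3&=24d,\\
 (d+2)^5-2d^5-(2-d)^5&=80d(d^2+2).
\end{aligned}
\end{equation}
These are the numbers of a complete intersection of type $(d,1,1)$. We will imitate them modulo a fixed integer, using much smaller $b_j$.

\begin{prp}\label{choiceb}
Fix $Q$ and an integer $M\ge1$. For every sufficiently large $d\equiv1\pmod Q$ there exists an admissible $b$ such that $D=d$ and the $N_k$ are integers with
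\begin{equation*}
 N_k\equiv d^k+2\pmod M,\qquad N_k=O(d^{k/3})\qquad(k=1,2,3).
\end{equation*}
\end{prp}

\begin{proof}
Let $C$, $m_0$ and $\rho_k$ be as in Corollary~(\ref{kamke}), and put $W=2MC(2Q)^5$. Fix a multiple $R_0\ge m_0$ of $W$, and let $m=R_0+3$. Choose $b_1,b_2,b_3\in[1,W]$ congruent to $d,d,2-d$ modulo $W$. They have the parity of $d$ and are congruent to $1$ modulo $Q$.

Choose integers $\beta\equiv d+2$ and $\gamma\equiv d^2+2$ modulo $W$ such that
\begin{equation*}
 \beta=\Bigl(\frac{24d}{1-\rho_3}\Bigr)^{1/3}+O(1),\qquad
 \gamma=\frac{(1-\rho_5)\beta^5}{80d}+O(1).
\end{equation*}
Define
\begin{equation*}
 R_1=\beta-\sum_{j\le3}b_j,\qquad
 R_3=\beta^3-24d-\sum_{j\le3}b_j^3,\qquad
 R_5=\beta^5-80d\gamma-\sum_{j\le3}b_j^5.
\end{equation*}
By~(\ref{formal}) these are multiples of $W$. Let $R_2$ and $R_4$ be the multiples of $W$ nearest to $\rho_2\beta^2$ and $\rho_4\beta^4$. Then $R_k/R_1^k\to\rho_k$ as $d\to\infty$, for $2\le k\le5$.

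Let $\iota\in\{1,2\}$ have the parity of $d$. The numbers
\begin{equation*}
 Z_k=(2Q)^{-k}\sum_{l=0}^k\binom kl(-\iota Q)^{k-l}R_l,\qquad1\le k\le5,
\end{equation*}
are multiples of $C$. Moreover $Z_1\to\infty$ and $Z_k/Z_1^k\to\rho_k$. By Corollary~(\ref{kamke}), after adding zeros, there are non-negative integers $y_4,\ldots,y_m$ whose power sums are the $Z_k$. Put $b_j=Q(2y_j+\iota)$ for $j\ge4$. The binomial theorem gives $\sum_{j\ge4}b_j^k=R_k$ for $k\le5$.

The sequence $b$ is admissible, and it has $D=d$, $N_1=\beta$ and $N_2=\gamma$. The congruences for $\beta$ and $\gamma$ hold modulo $2M$. Hence $N_3$ is an integer congruent to $d^3+2$ modulo $M$. The bounds are clear.
\end{proof}

\subsection{The choice of $\om$}

For $\xi\in\RR^r$ let
\begin{equation*}
 \Phi_k(\xi)=\sum_{i=1}^r(q_i^k-1)\,\xi_i^k,\qquad\Phi=(\Phi_1,\Phi_2,\Phi_3).
\end{equation*}
Two evaluations of $\Phi$ telescope:
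\begin{equation}\label{telescope}
 \Phi_k(Q_0,\ldots,Q_{r-1})=Q^k-1,\qquad
 \Phi_k(Q_1^{-1},\ldots,Q_r^{-1})=1-Q^{-k}.
\end{equation}
At both points the matrix $(\partial\Phi_k/\partial\xi_i)_{i,k\le3}$ is invertible. To see this, write
\begin{equation*}
 \frac{\partial\Phi_k}{\partial\xi_i}=\frac{k^2}{\xi_i}\int_{\xi_i}^{q_i\xi_i}t^{k-1}\,dt.
\end{equation*}
The three intervals of integration have disjoint interiors. A real polynomial of degree at most $2$ whose integral over each of them vanishes has three roots, so it is zero.

We call the sequence $(q_1,\ldots,q_r)$ {\it good} if $r\ge r_0(3)$ and there exists $\xi\in\RR_{>0}^r$ such that $\Phi(\xi)=(1,1,1)$, the differential of $\Phi$ has rank $3$ at $\xi$, and $q_i\xi_i>\xi_{i+1}$ for $i<r$.

\begin{clm}\label{good}
Every infinite sequence of distinct odd primes has a good initial segment.
\end{clm}

\begin{proof}
Start from $\xi_i=Q_i^{-1}$. By~(\ref{telescope}) we must increase $\Phi_k$ by $Q^{-k}$. We do so by moving $\xi_1,\xi_2,\xi_3$ only. Their contribution to $\Phi$ is a local diffeomorphism which does not depend on $r$, and $Q\to\infty$ with $r$. So for large $r$ an arbitrarily small displacement suffices. It preserves the rank and the strict inequalities.
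\end{proof}

\begin{prp}\label{choiceomega}
Let $(q_1,\ldots,q_r)$ be good. There exist an integer $M\ge1$ and a neighborhood $U$ of $(1,1,1)$ such that the following holds for all sufficiently large $d$. If $\mu_1,\mu_2,\mu_3$ are integers with
\begin{equation*}
 \mu_k\equiv Q^k-1\pmod M,\qquad(\mu_1/d,\mu_2/d^2,\mu_3/d^3)\in U,
\end{equation*}
then $\Phi(\om)=(\mu_1,\mu_2,\mu_3)$ for some admissible $\om$.
\end{prp}

\begin{proof}
Apply Lemma~(\ref{circle}) with $n=3$, $P=d$, $y^0=0$, the real point $\xi/Q$, and
\begin{equation*}
 \varphi_{ik}(y)=(q_i^k-1)(Q_{i-1}+Qy)^k.
\end{equation*}
By~(\ref{telescope}) we have $F_k(0)=Q^k-1$, and both rank conditions have been checked above. Put $\om_i=Q_{i-1}+Qy_i$. If $\eta$ is small and $d$ is large, then $\om/d$ is close to $\xi$, and so $\om$ is admissible.
\end{proof}

\section{Proofs of Theorems~(\ref{mainone}) and~(\ref{maintwo})}

\begin{prp}\label{assembly}
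Let $(q_1,\ldots,q_r)$ be good, with product $Q$. There exist $M\ge1$ and $\epsilon>0$ with the following property. Let $d\equiv1\pmod Q$ be sufficiently large, and let $\kappa$ be an integer such that
\begin{equation}\label{kappa}
 \kappa\equiv d-5\pmod{2M},\qquad|\kappa-d|\le\epsilon d.
\end{equation}
Then there exist a simple pair $(X,L)$ with $K_X\cong L^\kappa$ and a diffeomorphism $\psi\colon X\to V_d$ with $\psi^*c_1(\cO(1))=c_1(L)$. Moreover $h^0(L)=6$ and $|L|$ has exactly one base point. If $\kappa=d-5$, then $s_k(X)=s_k(V_d)$ for $k=1,2,3$.
\end{prp}

\begin{proof}
Let $M$ and $U$ be given by Proposition~(\ref{choiceomega}), and choose $b$ by Proposition~(\ref{choiceb}). Put $\kappa_0=d-5$ and
\begin{equation*}
 t_1=\kappa,\qquad t_2=d^2-5,\qquad
 t_3=d^3-5+\frac{\kappa_0-\kappa}2\,(\kappa_0^2+\kappa_0\kappa+\kappa^2+3t_2).
\end{equation*}
The integer $t_3$ is defined so that $t_1^3+3t_1t_2+2t_3$ does not depend on $\kappa$. By~(\ref{kappa}) we have $t_k\equiv d^k-5\pmod M$. Let $\mu_k=t_k-N_k+6+Q^k$. Then
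\begin{equation*}
 \mu_k\equiv(d^k-5)-(d^k+2)+6+Q^k=Q^k-1\pmod M,
\end{equation*}
and $\mu_k/d^k=1+O(\epsilon)+o(1)$. So for small $\epsilon$ and large $d$, Proposition~(\ref{choiceomega}) gives an admissible $\om$ with $\Phi_k(\om)=\mu_k$.

Let $(X,L)$ be the pair attached to $b$ and $\om$ by Proposition~(\ref{geometry}). Then $L^3=d$, and $s_k(X)=t_k$ by~(\ref{essek}). By~(\ref{euler}) we get $\chi_{\rm top}(X)=\chi_{\rm top}(V_d)$. Lemma~(\ref{walljupp}) provides $\psi$.
\end{proof}

It remains to see that the degrees covered by this proposition are almost all degrees.

\begin{lmm}\label{density}
For each good sequence, with product $Q$, remove finitely many elements from the progression $\{d>0:\ d\equiv1\bmod Q\}$. The union of the remaining sets contains almost all $d$.
\end{lmm}

\begin{proof}
Let $\Omega\subset\widehat\ZZ$ be the union of the cosets $1+Q\widehat\ZZ$, as $Q$ runs over the products of good sequences. By Claim~(\ref{good}), $\Omega$ contains every $a$ such that $a-1$ is divisible by infinitely many primes. The conditions $q\mid a-1$ are independent for distinct primes $q$. They have Haar measure $1/q$ in $\widehat\ZZ$ and $1/(q-1)$ in $\widehat\ZZ^\times$. By the Borel--Cantelli lemma, $\Omega$ has full measure in both groups.

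Hence, given $\delta>0$, finitely many of the cosets cover a set of measure greater than $1-\delta$ in both groups. The corresponding finite union of progressions has density greater than $1-\delta$ among the integers. By the prime number theorem for progressions the same holds among the primes. Removing finitely many elements does not affect these densities.
\end{proof}

\noindent{\bf Proof of Theorem~(\ref{mainone}).}
Apply Proposition~(\ref{assembly}) with $\kappa=d-5$. By Lemma~(\ref{density}) this is possible for almost all $d$. The cohomology of $X$ is torsion-free and $s_k(X)=s_k(V_d)$, so $\psi$ preserves the Chern classes. On a simple $3$-fold the Hodge numbers are determined by $\chi(\cO_X)$ and $b_3$, so they agree too. If $X$ were a hypersurface, the Lefschetz theorem would identify its hyperplane bundle with $L$. This is impossible, because $|L|$ has a base point.\qed

\vskip 3mm
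\noindent{\bf Proof of Theorem~(\ref{maintwo}).}
For a fixed good sequence, the number of positive $\kappa\ne d-5$ satisfying~(\ref{kappa}) grows linearly with $d$. So it is at least $k$ for all but finitely many $d\equiv1\pmod Q$. By~(\ref{euler}) the corresponding $3$-folds have
\begin{equation*}
 \chi(\cO_X)=-\frac d{48}\,\kappa(\kappa^2+d^2-5).
\end{equation*}
This is strictly decreasing in $\kappa$, and it equals $\chi(\cO_{V_d})$ for $\kappa=d-5$. We conclude by Lemma~(\ref{density}).\qed

\subsection{Comments}

The degrees produced by our proof are very large. If one asks only for~(\ref{numerical}), there is a small example of the same kind. Take $b=(1,1,1,1,3)$ and $\deg u=2$. On the punctured $u$-axis only the last row and column of $A$ are non-zero, so $A$ has corank $3$. The local equations of $T_\nu$ agree to first order with the restriction of $(a_{ij})_{i,j\le4}$ to the kernel, that is, with three general linear forms in $x$. Thus Lemma~(\ref{pfaffian}) still holds. Now take the single double cover
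\begin{equation*}
 z^2=u^9+g(x),\qquad\deg z=9,\quad\deg g=18.
\end{equation*}
The remaining arguments of Section~(\ref{construction}) apply unchanged. They give a simple pair $(X,L)$ with
\begin{equation*}
 L^3=\frac{7^3-31}{24}=13,\qquad s_1=7+9-6-2=8,\qquad h^0(L)=6,
\end{equation*}
and $|L|$ has a base point. So~(\ref{numerical}) fails to characterize hypersurfaces already for $d=13$.

\end{document}
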